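\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Injective Metrizability and Isbell's Collapsibility Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isbell proved in 1964 that a compact $2$-dimensional polyhedron admits an injective metric if and only if it is collapsible. Mai and Tang showed that collapsibility is sufficient in every dimension, and Culbertson, Guralnik and Stiller explained their theorem through the geometry of cubings. The converse can be read in the piecewise-linear or in the topological category. We prove it in the first and refute it in the second.

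\smallskip
{\bf Main Theorem.} A compact polyhedron is collapsible if and only if it admits an injective metric that is piecewise-linear as a function of two points. For every $n\geq5$, however, there is a compact $n$-dimensional polyhedron that admits an injective metric and is not homeomorphic to any collapsible polyhedron.

\smallskip
The first statement answers a question of Gorelov. The examples in the second are Gromov--Hausdorff limits of finite cubings. They also carry median metrics and CAT(0) metrics, although none of their triangulations carries a polyhedral CAT(0) metric.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Injective metric space, collapsible polyhedron, cubing, double suspension

\smallskip
\noindent{\bf 2020 MSC:} 57Q10 (primary); 54E35, 53C23, 57N45

\section{Introduction}
This paper grew out of a question at the center of the work of Culbertson, Guralnik and Stiller~\cite{CGS}: what does an injective metric say about the topology of a polyhedron? The expected answer, which they call Isbell's conjecture, is that the injectively metrizable polyhedra are the collapsible ones. Their paper, like that of Mai and Tang~\cite{MT}, constructs metrics from combinatorial data. Our purpose is to decide when the construction can be reversed. We review the background in Sections~\ref{background} and~\ref{readings}, and outline the proofs in Section~\ref{results}.

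\subsection{Injective metrics on polyhedra}\label{background}
A metric space $X$ is \emph{injective} if every non-expansive map into $X$ from a subspace of a metric space extends non-expansively to the whole space. Aronszajn and Panitchpakdi~\cite{AP} showed that such spaces are complete absolute retracts. Isbell~\cite{Isbell} found further topological restrictions. In particular, he proved that a compact $2$-dimensional polyhedron is injectively metrizable exactly when it is collapsible. Thus the dunce hat, although contractible, has no injective metric.

Mai and Tang~\cite{MT} constructed injective metrics on all collapsible polyhedra. In current language, a collapsible polyhedron is piecewise-linearly (PL) homeomorphic to a finite \emph{cubing}, that is, a simply connected cubical complex with flag links~\cite{vdV,AF}, and the piecewise-$\ell_\infty$ metric of a finite cubing is injective~\cite{CGS,Miesch}. The piecewise-$\ell_1$ and piecewise-$\ell_2$ metrics of the same cubing are median and CAT(0), respectively.

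The converse is sometimes quoted together with this theorem, as in~\cite{CGS}, but it is not proved in~\cite{MT}, and Isbell proves it only in dimension two. What is known in higher dimensions concerns metrics assembled from standard cells. A finite cubical complex whose piecewise-$\ell_\infty$ metric is injective is a cubing~\cite{Miesch}, and hence is collapsible. Van de Vel~\cite{vdV} proved the median analog. By work of Adiprasito with Benedetti~\cite{AB} and with Funar~\cite{AF}, a finite complex with a polyhedral CAT(0) metric has a collapsible subdivision.

\subsection{Two readings of the conjecture}\label{readings}
Injective metrizability is a topological property, while collapsibility depends on the PL structure. Berstein, Cohen and Connelly~\cite{BCC} found non-collapsible polyhedra that are homeomorphic to balls, and so are injectively metrizable. The conjecture therefore has content only once both sides are placed in one category:
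\begin{itemize}
\item[\bf(PL)] A compact polyhedron $P$ with an injective metric $d$ such that $d\colon P\times P\to\RR$ is PL is collapsible.
\item[\bf(Top)] A compact polyhedron with an injective metric inducing its topology is homeomorphic to a collapsible polyhedron.
\end{itemize}

The first reading is tied to work of Gorelov~\cite{Gorelov}. Repairing an argument of Isbell, he shows that a proper injective space has a free contraction, meaning a strong deformation retraction $(h_t)$ to a point with $h_sh_t=h_{\max(s,t)}$. He also shows that a compact polyhedron is collapsible if and only if it has a PL free contraction. He asks which conditions on an injective metric ensure a PL free contraction, and leaves open whether collapsibility has a metric characterization more invariant than the cubical ones above.

Manifolds give evidence for the second reading. The examples of~\cite{BCC} just mentioned satisfy it. Moreover, contractible manifolds of high dimension have collapsible triangulations even when they are not balls; see~\cite{AB}.

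\subsection{Our results}\label{results}
We show that (PL) holds in every dimension.

\begin{theorem}\label{thm:PL}
A compact polyhedron is collapsible if and only if it admits a piecewise-linear injective metric.
\end{theorem}

No cell structure appears in the metric condition, so this answers both of Gorelov's questions. For example, a compact subpolyhedron of $\ell_\infty^N$ that is a non-expansive retract must be collapsible. Zeeman's conjecture becomes the assertion that $K\times[0,1]$ has a PL injective metric for every compact contractible $2$-polyhedron $K$.

In contrast, (Top) is false.

\begin{theorem}\label{thm:Top}
For every $n\geq5$ there is a compact $n$-dimensional polyhedron $P_n$ with the following properties.
\begin{enumerate}
\item For every $p\in[1,\infty]$, $P_n$ is homeomorphic to a Gromov--Hausdorff limit of finite piecewise-$\ell_p$ cubings. It admits an injective metric, a CAT(0) metric and a median metric.
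\item Neither $P_n$ nor $P_n\times[0,1]$ is homeomorphic to a collapsible polyhedron.
\end{enumerate}
\end{theorem}

Combining this with Theorem~\ref{thm:PL} and the results of Section~\ref{background} gives:

\begin{corollary}
The space $P_n$ is not homeomorphic to a finite cubing. It has injective metrics and CAT(0) metrics, but none of its triangulations supports a PL injective metric or a polyhedral CAT(0) metric.
\end{corollary}

The basic example is easy to describe. Attach an edge to the Poincar\'e homology sphere at one endpoint, suspend twice, and remove a small open $5$-simplex. By the double suspension theorem, the result is a $5$-ball with a $3$-dimensional fin attached along a disk. The boundary of the disk is the suspension circle, which is wild in the ball.

To metrize this space we identify the ball with a cube so that the \emph{interior} of the disk becomes an infinite union of axis-parallel rectangles. We then build the fin from infinitely many boxes whose heights tend to zero. To rule out collapsibility we note that the fin forces the suspension circle to be a subcomplex of every triangulation. We prove a vanishing theorem for the twisted homology of the complement of a subcomplex in a collapsible complex, and the circle violates it.

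For Theorem~\ref{thm:PL} we sweep the polyhedron by the distance to a point and show that the descending links are collapsible. These links carry no evident injective metric, so we cannot induct on injective spaces. We work instead with the non-negative combinations of distances to convex cells. Injectivity implies that their local minima are global. A descending link of one such function can be swept by a second, and the links that arise are descending links of a third, at cells of higher dimension. Collapsing along distance functions has a precedent in the CAT(0) arguments of~\cite{AB,AF}.

\subsection{Remaining Questions}
Statement (Top) is true in dimensions at most $2$ and false in dimensions at least $5$. We do not settle the two remaining dimensions, where the double suspension theorem is unavailable.

\begin{question}
Does (Top) hold in dimensions $3$ and $4$?
\end{question}

There is also room between the two categories.

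\begin{question}
Is a compact polyhedron collapsible if it has an injective metric that is semialgebraic, or bi-Lipschitz to the Euclidean metric?
\end{question}

\section{Preliminaries}
We collect the known results on which the proofs depend.

\subsection{Injective Spaces and Cubings}
A metric space is injective if and only if it is \emph{hyper-convex}: every family of closed balls $B(x_i,r_i)$ with $r_i+r_j\geq d(x_i,x_j)$ has a common point~\cite{AP}.

A \emph{box} is a product of compact intervals, possibly degenerate. In a \emph{piecewise-$\ell_p$ cubing} each cube is realized as a box with the $\ell_p$ norm, and the complex is given the resulting length metric.

\begin{theorem}[\cite{CGS}]\label{thm:CGS}
A finite piecewise-$\ell_\infty$ cubing is injective, and its cubes are isometrically embedded. A compact Gromov--Hausdorff limit of such cubings is injective.
\end{theorem}

Finite piecewise-$\ell_2$ cubings and their compact limits are CAT(0); see~\cite[Chapters II.3 and II.5]{BH}. We also use the standard relation between cubings and median graphs~\cite{Chepoi}, \cite[Section 3]{CGS}, in the following form. Let $X$ be a connected subcomplex of a finite rectangular grid in $\RR^N$. Suppose that $X$ contains every cell whose vertices it contains, and that $X$ is closed under coordinatewise medians. Then $X$ is a cubing, and its piecewise-$\ell_1$ metric is the restriction of the $\ell_1$ metric of $\RR^N$.

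\subsection{Collapsing}
We follow~\cite[Chapter 3]{RS} and~\cite[Chapter 3]{Zeeman}. For compact polyhedra, $Z\searrow Z'$ means that some triangulation of the PL pair $(Z,Z')$ collapses simplicially. This relation is transitive, and $Z$ is \emph{collapsible} if it collapses to a point. We write $K'$ for the barycentric subdivision of a complex $K$.
\begin{itemize}
\item[(C1)] Every triangulation of a collapsible polyhedron, in its given PL structure, has a simplicially collapsible subdivision.
\item[(C2)] If the link of a simplex $\alpha\in K$ is a collapsible polyhedron, then deleting all simplices that contain $\alpha$ is a collapse of $|K|$. Indeed, the star of $\alpha$ is a cone on the collapsible polyhedron $\partial\alpha*\lk\alpha$, and such a cone collapses to its base.
\item[(C3)] Let $L$ be a full subcomplex of $K$. Its \emph{derived neighborhood} is the subcomplex of $K'$ formed by the chains of simplices meeting $L$. It collapses to $|L|$. It is PL homeomorphic to the set of points of $|K|$ that give the vertices of $L$ total barycentric weight at least $\frac12$.
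\end{itemize}

\subsection{Tools from Geometric Topology}
These are needed only for Theorem~\ref{thm:Top}.

\begin{theorem}[Cannon~\cite{Cannon}, Edwards]\label{thm:DS}
The join of a circle with a homology $3$-sphere is homeomorphic to the $5$-sphere.
\end{theorem}

An embedding is \emph{1-LCC} if small loops in the complement of its image contract in small subsets of that complement. By general position, this holds for a disk in $\RR^5$ whose image is a polyhedron. It also holds if the image lies in $\RR^2\times0$ in some topological chart $\RR^2\times\RR^3$. We need the following special case of the taming and local unknotting theorems in codimension three.

\begin{theorem}[\cite{BS}; {\cite[Chapter 5]{DV}}]\label{thm:tame}
Let $f$ be a 1-LCC embedding of a compact PL $2$-disk in $(0,1)^5$, and let $\epsilon>0$. Call a homeomorphism of $[0,1]^5$ \emph{small} if it fixes the boundary and moves points less than $\epsilon$.
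\begin{enumerate}
\item There is a small homeomorphism $h$ such that $hf$ is PL.
\item There is $\delta>0$ such that every 1-LCC embedding within $\delta$ of $f$ equals $hf$ for some small homeomorphism $h$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Connell, Bing, Munkres; see~{\cite[Lemma 2]{Muller}}]\label{thm:smooth}
A homeomorphism of $\RR^5$ with compact support in an open round ball is a uniform limit of diffeomorphisms with compact support in that ball.
\end{theorem}

The isotopy hypothesis in~\cite{Muller} is supplied by the Alexander trick. Finally, an open subset of $\RR^5$ that is homeomorphic to $\RR^5$ is diffeomorphic to it, by Stallings~\cite{Stallings}.

\section{Piecewise-Linear Injective Metrics}
Throughout this section $P$ is a compact polyhedron and $d$ is a PL injective metric on $P$. Since $d$ is continuous and $P$ is compact, $d$ induces the given topology.

\subsection{Convexity}
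We first relate the metric to the affine structure. The midpoint argument below is a local form of the rigidity of conical bicombings in normed spaces; compare~\cite{BM}.

\begin{lemma}\label{lem:convex}
There is a triangulation $K_0$ of $P$ such that $d$ is a convex function on $\sigma\times\tau$ for all $\sigma,\tau\in K_0$.
\end{lemma}

\begin{proof}
Triangulate $P\times P$ so that $d$ is affine on simplices and the diagonal is a subcomplex. Let $K_0$ be the triangulation of $P$ given by the diagonal.

Let $\sigma$ be a maximal simplex of $K_0$, let $E$ be the vector space parallel to it, and let $x$ be an interior point of $\sigma$. The interior of $\sigma$ is open in $P$. The function $d$ vanishes on the diagonal copy of $\sigma$ and is affine on each simplex containing that copy. Hence $d(p,q)=\nu(q-p)$ for $p,q$ near $x$, where $\nu\colon E\to\RR$ is PL and positively homogeneous. The metric axioms make $\nu$ a norm. So $\nu=\max_i\lambda_i$ for finitely many linear forms $\lambda_i$, each equal to $\nu$ on a non-empty open cone.

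By injectivity, the map $(p,p)\mapsto p$ extends to a map $m\colon P\times P\to P$ with
\begin{equation}\label{eq:mid}
d\big(m(p,q),m(p',q')\big)\leq\tfrac12d(p,p')+\tfrac12d(q,q').
\end{equation}
For small $u\in E$ write $m(x-u,x+u)=x+e$, where $e\in E$ is small. For each $i$ fix a short vector $v_i$ near which $\nu=\lambda_i$. Apply~\eqref{eq:mid} with $p'=q'=x-v_i$. For sufficiently small $u$ we get
\[
\lambda_i(v_i+e)\leq\nu(v_i+e)\leq\tfrac12\nu(v_i-u)+\tfrac12\nu(v_i+u)=\lambda_i(v_i).
\]
Thus $\lambda_i(e)\leq0$ for all $i$, and $e=0$.

Now let $x,y$ be interior points of maximal simplices $\sigma,\tau$. By~\eqref{eq:mid},
\[
d(x,y)\leq\tfrac12d(x-u,y-v)+\tfrac12d(x+u,y+v)
\]
for all sufficiently small $u,v$ parallel to $\sigma,\tau$. A continuous function with this property at every point of an open convex set is convex. By continuity $d$ is convex on $\sigma\times\tau$, and so on all its faces.
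\end{proof}

\begin{definition}
Let $\FF$ be the set of functions
\[
f=c+\sum_{j=1}^ka_j\,d(\,\cdot\,,A_j),\qquad c\in\RR,\quad a_j\geq0,
\]
where each $A_j$ is a non-empty convex polytope contained in a simplex of $K_0$.
\end{definition}

These functions are PL, because minimizing a PL function over a compact polyhedral factor gives a PL function.

\begin{lemma}\label{lem:localglobal}
Every local minimum of a function in $\FF$ is a global minimum.
\end{lemma}

\begin{proof}
Fix $x,y\in P$ and $t\in(0,1)$. For each pair $a,b$ of points in a common simplex of $K_0$, consider the ball
\[
B\big((1-t)a+tb,\ (1-t)d(x,a)+t\,d(y,b)\big).
\]
The radii belonging to $(a,b)$ and $(a',b')$ add up to at least $(1-t)d(a,a')+t\,d(b,b')$. By Lemma~\ref{lem:convex}, this is at least the distance between the centers. Hence all the balls contain a common point $z$.

Taking $a=b=x$ gives $d(z,x)\leq t\,d(x,y)$. Taking for $a,b$ the points of $A_j$ nearest to $x,y$ gives $d(z,A_j)\leq(1-t)d(x,A_j)+t\,d(y,A_j)$. So $f(z)\leq(1-t)f(x)+tf(y)$ for every $f\in\FF$. If $f(y)<f(x)$, letting $t\to0$ shows that $x$ is not a local minimum.
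\end{proof}

\subsection{Descending Links}
This subsection does not involve the metric. Let $K$ be a finite complex, let $f$ be affine on its simplices, and suppose that $f$ has the constant value $c$ on a simplex $\sigma$. The \emph{normal cone} $N$ at $\sigma$ is the tangent cone of $|K|$ at an interior point of $\sigma$, modulo the directions parallel to $\sigma$. It is a copy of the infinite cone on $\lk\sigma$. The function $f-c$ induces a positively homogeneous PL function $\varphi$ on $N$.

\begin{definition}\label{def:link}
Choose a positively homogeneous PL function $\psi\geq0$ on $N$ that is positive on $\{\varphi=0\}\minus\{0\}$. The \emph{descending link} of $f$ at $\sigma$ is the polyhedron
\[
\Lambda(\sigma,f)=\{y\in N:\ \varphi(y)=-1,\ \psi(y)\leq R\},\qquad R\text{ large}.
\]
\end{definition}

Its PL type does not depend on $\psi$ or $R$. To see this, subdivide $\{\varphi\leq0\}$ into simplicial cones on which $\varphi$ and $\psi$ are linear. Let $L$ be the corresponding simplicial complex, and let $L_-$ be the full subcomplex spanned by the rays on which $\varphi<0$. Take $R$ larger than the values of $\psi$ at the points where these rays meet $\{\varphi=-1\}$. Then $\Lambda(\sigma,f)$ is a complex of convex polytopes with the same face poset as the neighborhood of $L_-$ of weight at least $\frac12$. By (C3), it is PL homeomorphic to the derived neighborhood of $L_-$ in $L$. Two choices of $\psi$ can be compared on a common subdivision.

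Thus $\Lambda(\sigma,f)$ depends only on the cone $\{\varphi\leq0\}$ and the function $\varphi$. In particular, it does not change if we subdivide $K$ and replace $\sigma$ by a simplex of the same dimension inside it.

\begin{lemma}[Sweeping Lemma]\label{lem:sweep}
Let $g$ be a simplicial map from a finite complex $K$ to a subdivided interval in $\RR$. Suppose that $\Lambda(\sigma,g)$ is collapsible whenever $g$ is constant on $\sigma$ with a value greater than $\min g$. Then $|K|$ collapses to the set where $g$ is minimal.
\end{lemma}

\begin{proof}
We may assume that $g$ is not constant. Let $c'<c$ be its two largest values on vertices, and let $L$ be the subcomplex $\{g=c\}$. Delete from $K'$ the simplices of $L'$, each together with the simplices containing it, in order of decreasing dimension.

When we reach a chain $\sigma_0<\dots<\sigma_j$ in $L'$, its link in the remaining complex consists of the chains of simplices that contain $\sigma_j$ and do not lie in $L$. This is the derived neighborhood, in $\lk\sigma_j$, of the subcomplex spanned by the vertices with $g<c$. It is therefore $\Lambda(\sigma_j,g)$, and the deletion is a collapse by (C2).

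What remains is the derived neighborhood of the subcomplex $\{g\leq c'\}$, which collapses to that subcomplex. The descending links at the lower levels are unchanged, so we may continue by induction.
\end{proof}

\subsection{The Descending Links are Collapsible}

\begin{proposition}\label{prop:links}
Let $f\in\FF$, and let $K$ be a subdivision of $K_0$ on whose simplices $f$ is affine. If $f$ has a constant value $c>\min f$ on $\sigma\in K$, then $\Lambda(\sigma,f)$ is collapsible.
\end{proposition}

\begin{proof}
We use downward induction on $\dim\sigma$, for all $f$ and $K$ at once. By Lemma~\ref{lem:localglobal}, there is a vertex $w\in\lk\sigma$ with $f(w)<c$. In particular $\sigma$ is not maximal, so the statement is vacuous when $\dim\sigma=\dim P$.

Put $g=d(\,\cdot\,,\sigma*w)\in\FF$. Subdivide $K$ so that $g$ is also affine on simplices, and replace $\sigma$ by a simplex of the same dimension inside it. Let $\varphi$ and $\psi$ be the functions induced by $f-c$ and $g$ on the normal cone $N$. The zero set of $\psi$ is the ray pointing toward $w$, and $\varphi$ is negative on this ray away from the origin. So $\psi$ is allowed in Definition~\ref{def:link}, and we may take
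\[
\Lambda=\Lambda(\sigma,f)=\{\varphi=-1,\ \psi\leq R\}.
\]
On $\Lambda$ the function $\psi$ vanishes at exactly one point.

Triangulate $\Lambda$ so that $\psi$ is simplicial and each simplex lies in one of the simplicial cones of $N$. Let $\tau$ be a simplex on which $\psi$ has a constant value $a>0$. By the Sweeping Lemma, it suffices to show that $\Lambda(\tau,\psi|_\Lambda)$ is collapsible. Consider
\[
f'=g+a(f-c)\in\FF .
\]
This function induces $\psi+a\varphi$ on $N$, and $f'(w)<0$.

Let $q$ be the affine projection from the star of $\sigma$ to $N$. Choose a simplex $\rho\supset\sigma$ of $K$ whose cone contains $\tau$, and put
\[
C=\{x\in\rho:\ q(x)\in\RR_{\geq0}\,\tau\}.
\]
This is a convex polytope of dimension $\dim\sigma+\dim\tau+1$ on which $f'=0$. Subdivide $K$ so that $C$ becomes a subcomplex, and choose a simplex $\sigma'\subset C$ with $\dim\sigma'=\dim C$. By the inductive hypothesis, $\Lambda(\sigma',f')$ is collapsible.

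It remains to identify the two links. On the open star of $\sigma$, the map $q$ is locally a product projection. So the normal cone at $\sigma'$ is the tangent cone $T_yN$ at an interior point $y$ of $\tau$, modulo the linear span of $\tau$. Since $\varphi$ is homogeneous and $\varphi(y)=-1$, each line in $T_yN$ parallel to $y$ meets the tangent cone of $\{\varphi=-1\}$ exactly once. The normal cone of $\{\varphi=-1\}$ at $\tau$ therefore maps linearly and bijectively onto the normal cone at $\sigma'$.

On $\{\varphi=-1\}$ we have $\psi+a\varphi=\psi-a$, so this bijection matches the induced functions. Finally, $\Lambda$ contains all of $\{\varphi=-1,\ \psi\leq a\}$. Hence $\Lambda(\tau,\psi|_\Lambda)\cong\Lambda(\sigma',f')$.
\end{proof}

\section{A Polyhedral Limit of Cubings}

\subsection{The Polyhedron}\label{polyhedron}
Let $\Pi$ be a triangulated Poincar\'e homology sphere, and let $S$ be a triangulated circle. Form $\Pi^+$ by attaching an edge to $\Pi$ at one vertex $o$. Choose a small $5$-simplex $B$ in the interior of a $5$-simplex of the join $S*\Pi$, and set
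\[
P_5=(S*\Pi^+)\minus\Int B,\qquad Y=(S*\Pi)\minus\Int B,\qquad D=S*o .
\]
Then $D$ is a $2$-disk with boundary $S$, and $P_5$ is obtained from $Y$ by attaching a cone on $D$. The sphere $\partial B$ is bicollared. By Theorem~\ref{thm:DS} and the generalized Schoenflies theorem~\cite{Brown}, $Y$ is homeomorphic to $I^5=[0,1]^5$.

The join structure gives identifications
\begin{equation}\label{eq:join}
(S*\Pi^+)\minus S=\RR^2\times\Pi^+,\qquad D\minus S=\RR^2\times\{o\}.
\end{equation}
A small neighborhood of $o$ in $\Pi$ thus provides a chart $\RR^2\times\RR^3\subset\Int Y$ in which $D\minus S=\RR^2\times0$.

\subsection{Rectilinear Position}
Call a subset of $\RR^5$ \emph{rectilinear} if it is a finite union of boxes. Call it \emph{locally rectilinear} if it agrees with a rectilinear set near each of its points.

\begin{proposition}\label{prop:rect}
There is a homeomorphism $\theta\colon Y\to I^5$ such that $\theta(D\minus S)$ is locally rectilinear.
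\end{proposition}

A related theorem for smooth knots of codimension two is proved in~\cite{BHV}. We need control near the wild circle $S$, and give a separate argument. A \emph{shear} will mean a compactly supported homeomorphism of $\RR^5$ that changes only one coordinate.

\begin{lemma}\label{lem:shear}
Let $A$ be a rectilinear set of dimension at most $2$, let $h$ be a shear, and let $\epsilon>0$. There is an embedding $e\colon A\to\RR^5$ with rectilinear image that is $\epsilon$-close to $h|_A$ and fixes all points farther than $\epsilon$ from $\supp h$.
\end{lemma}

\begin{proof}
Write $h(t,u)=(h_u(t),u)$ with $(t,u)\in\RR\times\RR^4$. Each $h_u$ is increasing. In a large box choose levels $t_1<\dots<t_m$ and a rectangular grid $G$ in $\RR^4$, so that $A$ is a subcomplex of the $2$-skeleton of the product grid. First take the levels close together. Then take $G$ so fine that
\begin{equation}\label{eq:order}
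h_u(t_j)<h_{u'}(t_{j+1})\quad\text{whenever $u,u'$ lie in a common cell of $G$.}
\end{equation}

Cut each $2$-cell of $G$, parametrized as $[0,1]^2$, into nine closed tiles, one for each of its faces. A vertex gets the corner square of side $\frac13$. An edge gets the rectangle of depth $\frac16$ along its middle third. The $2$-cell itself gets the remaining cross. At most three tiles of the cell meet at a point. All $2$-cells containing a given edge induce the same division of it into thirds.

At level $j$, give the tiles of a face $F$ the height $h_u(t_j)$, where $u$ is the center of $F$. For any $u$ in the $2$-skeleton of $G$, let $J_j(u)$ be the interval spanned by the heights of the tiles containing $u$. By~\eqref{eq:order}, $J_j(u)$ lies strictly below $J_{j+1}(u)$.

Replace each cell $\{t_j\}\times F$ with $\dim F\leq2$ by $\bigcup_{u\in F}J_j(u)\times\{u\}$. For a vertex this is a point, and for an edge it is a staircase arc. For a $2$-cell it consists of the raised tiles, joined by vertical walls along their common sides. Where tiles of heights $a\leq b\leq c$ meet, the wall spanning $[a,c]$ is glued to the walls spanning $[a,b]$ and $[b,c]$. The result is a disk bounded by the four staircase arcs. Next, replace each cell $[t_j,t_{j+1}]\times F$ with $\dim F\leq1$ by the segment or disk in $\RR\times F$ between the replacements of its bottom and its top.

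The new cells are rectilinear, have disjoint interiors, and have the same face relations as the old ones. Working up the skeleta gives a homeomorphism $e$ that takes each cell to its replacement. Cells disjoint from $\supp h$ are unchanged, and we take $e$ to be the identity on them. The replacement of a cell $Q$ lies in the smallest box containing $h(Q)$. For a sufficiently fine grid, $e|_A$ therefore has the required properties.
\end{proof}

\begin{lemma}\label{lem:homeo}
Let $W\subset\RR^5$ be an open set homeomorphic to $\RR^5$, and let $h$ be a homeomorphism of $\RR^5$ with compact support in $W$. Let $A$ be rectilinear of dimension at most $2$. Then $h|_A$ is a uniform limit of embeddings that have rectilinear image and fix $A\minus W$ pointwise.
\end{lemma}

\begin{proof}
We first approximate $h$ by a product of shears supported in $W$. By Stallings' theorem and Theorem~\ref{thm:smooth}, we may assume that $h$ is a diffeomorphism. Conjugating by dilations in a smooth parametrization of $W$ gives a compactly supported smooth isotopy from $h$ to a diffeomorphism $h_0$ whose support has arbitrarily small diameter. Replacing $h$ by $hh_0^{-1}$, we may assume that $h$ is smoothly isotopic to the identity with compact support in $W$.

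Then $h$ is a product of diffeomorphisms $k=(k^1,\dots,k^5)$ that are supported in $W$ and are $C^1$-close to the identity. For such a $k$, the maps
\[
k_i(x)=(k^1(x),\dots,k^i(x),x_{i+1},\dots,x_5),\qquad 0\leq i\leq5,
\]
are diffeomorphisms supported in $W$, and $k$ is the product of the five shears $k_ik_{i-1}^{-1}$.

Apply Lemma~\ref{lem:shear} to the shears in turn, each time to the rectilinear set obtained so far. Choose each error small relative to the moduli of continuity of the later shears, and smaller than the distance from the supports to $\RR^5\minus W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rect}]
Identify $D\minus S$ with $\RR^2$. Start with any homeomorphism $Y\to I^5$. By Theorem~\ref{thm:tame}(1), we may assume that it is affine on some square in $\RR^2$. A sufficiently small parallelogram can be carried to an axis-parallel square by a diffeomorphism supported near it. This gives a square $R_0\subset\RR^2$ and a homeomorphism $\theta_0\colon Y\to I^5$ with $\theta_0(R_0)$ rectilinear. Change coordinates so that $R_0=[-1,1]^2$.

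Obtain $R_{k+1}$ from $R_k$ by moving one side outward by $1$, taking the four sides cyclically. Let $O_k$ be the open $\frac12$-neighborhood of $R_{k+1}\minus R_k$ in the maximum norm. The rectangles $R_k$ exhaust $\RR^2$, and the open rectangles $O_k$ form a locally finite family. Choose a homeomorphism $s_k$ of $Y$, compactly supported in $O_k\times\RR^3$, with $s_k(R_k)=R_{k+1}$.

Suppose that $\theta_k(R_k)$ is rectilinear. Apply Lemma~\ref{lem:homeo} with
\[
A=\theta_k(R_k),\qquad W=\theta_k(O_k\times\RR^3),\qquad h=\theta_ks_k\theta_k^{-1},
\]
and let $e$ be an approximating embedding. The embedding $e\theta_ks_k^{-1}$ of $R_{k+1}$ has rectilinear image and agrees with $\theta_k$ outside $O_k$. It can be taken as close to $\theta_k|_{R_{k+1}}$ as we wish. Both embeddings are 1-LCC. By Theorem~\ref{thm:tame}(2), there is a homeomorphism $\theta_{k+1}\colon Y\to I^5$, as close to $\theta_k$ as we wish, that restricts to $e\theta_ks_k^{-1}$ on $R_{k+1}$.

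Make the successive changes so small that both $(\theta_k)$ and $(\theta_k^{-1})$ are uniformly Cauchy. The limit $\theta$ is then a homeomorphism. For large $k$, a given bounded open set $U\subset\RR^2$ lies in $R_k$ and misses every $O_j$ with $j\geq k$. Hence $\theta=\theta_k$ on $U$. The set $\theta(U)$ is open both in $\theta(\RR^2)$ and in the rectilinear set $\theta_k(R_k)$, which proves the proposition.
\end{proof}

\subsection{Building the Fin from Boxes}
Use $\theta$ to identify $Y$ with $I^5$, and write $\Sigma=D\minus S$. This is a locally rectilinear topological plane. It is therefore a locally finite union of axis-parallel rectangles $c_1,c_2,\ldots$. After removing overlaps and subdividing, we may assume that their interiors are disjoint and their diameters tend to zero.

By invariance of domain, the interior of each $c_j$ is open in $\Sigma$. So two rectangles that meet do so in a box lying in both boundaries, that is, in a point or a segment. Call these segments \emph{edges}, and call the points lying in at least three rectangles \emph{vertices}. Since $\Sigma$ is a surface without boundary, the vertices on an edge are exactly its endpoints. We obtain a regular cell decomposition of $\Sigma$. The rectangles around a vertex $v$ are cyclically ordered. Consecutive ones share an edge, and all other pairs meet only in $v$.

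Denote the dual of a cell $\sigma$ by $\sigma^*$. Triangulate each dual polygon $v^*$ by diagonals. A diagonal joins two rectangles whose only common point is $v$, so no multiple edges appear. We obtain a simplicial complex $\NN$ with vertex set $\{1,2,\ldots\}$, and we identify $|\NN|$ with $\Sigma$, respecting the dual cells.

The complex $\NN$ is flag. Indeed, pairwise adjacent vertices give pairwise intersecting boxes, which have a common point. If there are at least three of them, that point is a vertex $v$, and all the adjacencies occur in the triangulation of $v^*$. A polygon triangulated by diagonals is a flag complex.

\begin{definition}
Let $X$ be the set of pairs $(y,z)\in I^5\times\prod_{j\geq1}[0,2^{-j}]$ such that
\begin{enumerate}
\item if $z_j>0$ then $y\in c_j$;
\item if $i\neq j$ are not adjacent in $\NN$ then $z_iz_j=0$.
\end{enumerate}
Let $X_k\subset X$ be the subset where $z_j=0$ for all $j>k$.
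\end{definition}

Both conditions are closed, so $X$ is compact. The support of $z$ is empty or a simplex of $\NN$, so $X=\bigcup_kX_k$.

\begin{proposition}\label{prop:limit}
Each $X_k$ is a finite cubing. For every $p\in[1,\infty]$, their piecewise-$\ell_p$ metrics are the restrictions of one metric $d_p$ on $X$. This metric induces the topology of $X$, and $X_k\to X$ in its Hausdorff distance. The metrics $d_\infty$, $d_2$ and $d_1$ are injective, CAT(0) and median, respectively.
\end{proposition}

\begin{proof}
Cut $I^5$ along the coordinates of the corners of $c_1,\dots,c_k$. Then $X_k$ is a subcomplex of a grid, and it contains every cell whose vertices it contains. It is connected, since $z$ can be shrunk to $0$.

If the coordinatewise median of three points of $X$ has $z_j>0$, then at least two of the points have $z_j>0$. Their $y$-coordinates lie in the box $c_j$, and so the median satisfies (1). If the median has $z_i>0$ and $z_j>0$, then so does one of the three points. This gives (2). Hence $X_k$ is a cubing, and its piecewise-$\ell_1$ metric is the ambient $\ell_1$ metric.

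Setting $z_k=0$ retracts $X_k$ onto $X_{k-1}$ without increasing $\ell_p$-lengths. The inclusions are therefore isometric, and define $d_p$. We have
\[
\|x-x'\|_\infty\leq d_p(x,x')\leq\|x-x'\|_1 ,
\]
and both norms induce the product topology on $X$. Every point of $X$ lies within $2^{-k}$ of $X_k$. Now $d_\infty$ is injective by Theorem~\ref{thm:CGS}, and $d_2$ is CAT(0) as a limit of CAT(0) metrics. Finally, $d_1$ is median because $X$ is a median-closed subset of $\ell_1$.
\end{proof}

\begin{proposition}\label{prop:homeo}
The space $X$ is homeomorphic to $P_5$, by a homeomorphism that is the identity on $Y=X_0$.
\end{proposition}

\begin{proof}
Regard points $t\in|\NN|$ as probability vectors, and let
\[
M=\{(y,t)\in\Sigma\times|\NN|:\ y\in c_j\text{ for all }j\in\supp t\}.
\]
If $t$ is interior to the dual cell $\sigma^*$, the condition says that $y\in\sigma$. Thus $M=\bigcup_\sigma\sigma\times\sigma^*$.

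For $(y,z)\in X$ with $z\neq0$, put $\hat z_j=2^jz_j$, $t=\hat z/\|\hat z\|_1$ and $s=\|\hat z\|_\infty$. The coordinates $(y,t,s)\in M\times(0,1]$ exhibit $X_\Sigma=\{(y,z)\in X:y\in\Sigma\}$ as the mapping cylinder of the proper map $M\to\Sigma$, $(y,t)\mapsto y$.

We straighten this cylinder. Pass to the barycentric subdivision of the cell decomposition of $\Sigma$, and order the vertices $b_0,b_1,b_2$ of each triangle by the dimensions of their cells. A pair $(y,t)$ lies in $M$ exactly when $y\in[b_0,\dots,b_i]$ and $t\in[b_i,\dots,b_2]$ for some triangle and some $i$. For $0<\lambda<1$, consider
\[
\pi_\lambda\colon M\to\Sigma,\qquad \pi_\lambda(y,t)=(1-\lambda)y+\lambda t .
\]
This map is bijective. Given a point of $\Sigma$, list its barycentric weights in the chosen order. The first $1-\lambda$ of the total weight determines $y$, and the last $\lambda$ determines $t$. Consequently $(y,t,s)\mapsto(\pi_{s/2}(y,t),s)$ defines a proper continuous bijection $X_\Sigma\to\Sigma\times[0,1]$, and hence a homeomorphism. It is the identity at $s=0$, and it moves the $\Sigma$-coordinate only within a rectangle $c_j$.

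Follow it by $(y,s)\mapsto(y,s\dist(y,S))$, and extend by the identity on $I^5$. This gives a bijection from $X$ onto
\[
(I^5\times\{0\})\ \cup\ \{(y,s):\ y\in D,\ 0\leq s\leq\dist(y,S)\}.
\]
It is continuous at the points of $S$ as well, because each $c_j$ is compact and disjoint from $S$, and the diameters of the $c_j$ tend to zero. By compactness it is a homeomorphism. The second set in the union is the region under the graph of a continuous function on $D$ that vanishes exactly on $\partial D$. Rescaling the vertical segments identifies it, relative to $D$, with the cone on $D$. So the union is $P_5$.
\end{proof}

\section{An Obstruction to Collapsing}
Suspensions of acyclic, non-simply connected complexes were used in~\cite{BCC} to obstruct collapsing in a given PL structure. We need an obstruction that applies to all triangulations of a pair of spaces.

\subsection{Local Systems Acyclic along a Subpolyhedron}

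\begin{definition}
Let $A$ be a closed subset of a space $Z$. A local system $\LL$ of complex vector spaces on $Z\minus A$ is \emph{acyclic along $A$} if every point of $A$ has arbitrarily small open neighborhoods $U$ with $H_i(U\minus A;\LL)=0$ for all $i\geq0$.
\end{definition}

This is a topological condition. Suppose now that $(Z,A)$ is triangulated, and that $x\in A$ is interior to a simplex $\rho$. Near $x$, the pair is the product of an open subset of $\rho$ with the pair of cones on the links of $\rho$ in $Z$ and in $A$. Consider product neighborhoods of $x$ with contractible first factor. After $A$ is removed, inclusions between them are homotopy equivalences. If such an inclusion factors through an acyclic set, both ends are acyclic. So the condition at $x$ says exactly that $\LL$ is acyclic on a small normal slice to $\rho$ with $A$ removed.

\subsection{The Vanishing Theorem}

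\begin{theorem}\label{thm:vanish}
Let $Z$ be a collapsible polyhedron, and let $A\subset Z$ be a compact subpolyhedron of dimension at most $s$, where $s\geq-1$. If $\LL$ is acyclic along $A$, then
\[
H_i(Z\minus A;\LL)=0\qquad\text{for all }i>s+1 .
\]
\end{theorem}

\begin{proof}
We induct on $s$. If $s=-1$ then $A$ is empty, and the claim holds because $Z$ is contractible.

Let $s\geq0$. By (C1), $Z$ has a simplicially collapsible triangulation $K$ with $A$ as a subcomplex. Build $K$ from a vertex by elementary expansions, each of which adds a simplex $\tau$ together with a facet $\sigma$. Order the vertices $v_0,\dots,v_m$ of $K'$ accordingly, listing the barycenter of $\tau$ just before that of $\sigma$; compare~\cite{Welker}. For $j>0$, the part of $\lk(v_j,K')$ spanned by earlier vertices is a PL ball. For the barycenter of $\tau$ it subdivides $\partial\tau\minus\Int\sigma$, and for the barycenter of $\sigma$ it is a cone on $\partial\sigma$.

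In the barycentric coordinates $x_0,\dots,x_m$ of $K'$, put
\[
C_j=\{x:\ x_j=\max_ix_i\},\qquad Z_j=C_0\cup\dots\cup C_j,\qquad \Lambda_j=C_j\cap Z_{j-1}.
\]
The set $C_j$ is the star of $v_j$ in $K''$, a cone whose base is a copy of $\lk(v_j,K')'$. For $j>0$, the set $\Lambda_j$ is the derived neighborhood, in this base, of the ball just described. So $\Lambda_j$ is collapsible by (C3). Excision gives
\begin{equation}\label{eq:excision}
H_i(Z_j\minus A,\,Z_{j-1}\minus A;\LL)\cong H_i(C_j\minus A,\,\Lambda_j\minus A;\LL).
\end{equation}
If $v_j\notin A$ then $C_j$ misses $A$. Both $C_j$ and $\Lambda_j$ are contractible, so these groups vanish.

Suppose that $v_j\in A$. Then $C_j$ is a conical neighborhood of $v_j$ in the pair $(Z,A)$, and $\LL$ is acyclic on $C_j\minus A$. Hence the group~\eqref{eq:excision} equals $H_{i-1}(\Lambda_j\minus A;\LL)$. Since $\Lambda_j$ lies in the base of the cone, $\dim(A\cap\Lambda_j)\leq s-1$.

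We check that the restriction of $\LL$ to $\Lambda_j\minus A$ is acyclic along $A\cap\Lambda_j$. Let $x\in A\cap\Lambda_j$ be interior to $\rho\in K'$. Near $x$, the coordinates of vertices outside $\rho$ are too small to attain the maximum. So membership in $\Lambda_j$ depends only on the ratios of the coordinates belonging to $\rho$. Locally, then, $\Lambda_j$ is the product of the polyhedron $\Lambda_j\cap\rho$ with the whole normal slice to $\rho$ in $Z$. Taking small contractible neighborhoods in the first factor gives the required acyclic neighborhoods.

By the inductive hypothesis, $H_{i-1}(\Lambda_j\minus A;\LL)=0$ for $i-1>s$. Thus~\eqref{eq:excision} vanishes for all $j>0$ and $i>s+1$. Finally, $Z_0\minus A$ is contractible if $v_0\notin A$, and $\LL$-acyclic if $v_0\in A$. The long exact sequences of the pairs in~\eqref{eq:excision} finish the proof.
\end{proof}

\section{Proofs of the Main Results, Final Remarks}

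\subsection{Proof of Theorem~\ref{thm:PL}}
Let $d$ be a PL injective metric on $P$. Fix $w\in P$, and put $g=d(\,\cdot\,,w)\in\FF$. Choose a subdivision of $K_0$ for which $g$ is simplicial. By Proposition~\ref{prop:links} and the Sweeping Lemma, $P\searrow\{w\}$.

Conversely, let $P$ be collapsible. Then $P$ is PL homeomorphic to a finite cubing~\cite{vdV,AF}, whose piecewise-$\ell_\infty$ metric $d$ is injective by Theorem~\ref{thm:CGS}. It remains to see that $d$ is PL. Since cubes are isometrically embedded, distances can be computed from strings of segments that use each cube at most once. There are finitely many such sequences of cubes $Q_1,\dots,Q_k$. For each of them, the least length of a string is the value of a linear program, and so is a PL function of the endpoints on $Q_1\times Q_k$. Thus $d$ is the minimum of finitely many PL functions defined on subpolyhedra of $P\times P$. Being continuous, it is PL.\qed

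\subsection{Proof of Theorem~\ref{thm:Top}}
The polyhedron $P_5$ was defined in Section~\ref{polyhedron}. For $n>5$, obtain $P_n$ by attaching a corner of $[0,1]^n$ to the point of $\partial Y$ that $\theta$ sends to the origin. Propositions~\ref{prop:limit} and~\ref{prop:homeo} prove (1) for $n=5$. Attaching the same cube to $X$ and to every $X_k$ proves it for $n>5$.

For (2), we first show that $S$ is a subcomplex of every triangulation of the topological space $P_n$. Local homology is constant along open simplices. By~\eqref{eq:join}, at a point of $D\minus S$ it is non-zero in degrees $3$ and $5$. At a point of $S$ the link is the suspension of $\Pi^+$, so it is non-zero in degree $5$ alone. At the point where the cube is attached it is non-zero in degree $1$ alone. Near all other points, $P_n$ is a manifold, possibly with boundary.

Let $T$ be the set of points whose local homology is non-zero in two degrees. Then $T=D\minus S$, and $S$ is the closure of the set of points of $\overline T\minus T$ with non-zero local homology. This description shows that $S$ is always a subcomplex. In $P_n\times[0,1]$ the same description gives $T=(D\minus S)\times(0,1)$, and shows that $S\times[0,1]$ is always a subcomplex.

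Now let $V$ be a non-trivial irreducible complex representation of the finite group $\Gamma=\pi_1(\Pi)$. The universal cover of $\Pi$ is the $3$-sphere, and $\Gamma$ acts trivially on its homology. Therefore
\[
H_*(\Pi;V)\cong\big(H_*(S^3;\CC)\otimes V\big)_\Gamma=0 .
\]
Pull $V$ back to a local system $\LL$ on $\RR^2\times\Pi^+$. Restrict it to $P_5\minus S$, and extend it constantly over the cube. Each point of $S$ has arbitrarily small neighborhoods $U$ such that $U\minus S$ projects to $\Pi^+$ by a homotopy equivalence. So $\LL$ is acyclic along $S$.

The system $\LL$ is also acyclic on all of $\RR^2\times\Pi^+$. The long exact sequence and excision give
\[
H_4(P_n\minus S;\LL)\cong H_4(P_5\minus S;\LL)\cong H_5(B,\partial B;\LL)\cong V\neq0 .
\]
If $P_n$ had a collapsible triangulation, Theorem~\ref{thm:vanish} with $A=S$ would make these groups vanish above degree $2$. If $P_n\times[0,1]$ had one, the same theorem with $A=S\times[0,1]$ would make them vanish above degree $3$. Both conclusions are false.\qed

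\subsection{Final Remarks}
Rectilinear position was needed to reach dimension five and to realize the example as a limit of cubings. If one only wants an injective metric and allows one more dimension, the metric can be written down at once.

\begin{example}
Identify $Y$ with $I^5$ by any homeomorphism. Choose disjoint small $3$-simplices $\delta_1,\delta_2\subset\Pi$ such that the $5$-balls $S*\delta_i$ miss $B$. Let $U$ be the union of the interiors of these two balls, and set
\[
E=\{(y,s)\in I^5\times\RR:\ 0\leq s\leq\dist_\infty(y,I^5\minus U)\}\subset\ell_\infty^6 .
\]
Truncating first $y$ and then $s$ retracts $\ell_\infty^6$ non-expansively onto $E$, so $E$ is injective. This is a simple case of the injective sets described by Descombes and Pav\'on~\cite{DP}.

The space $E$ is homeomorphic to the polyhedron $(S*\Pi^{++})\minus\Int B$, where $\Pi^{++}$ is $\Pi$ with a cone attached along each $\delta_i$. The points with local homology in degree $6$ form two open balls whose closures intersect in $S$. So $S$ is again a subcomplex of every triangulation. The homology computation above applies unchanged, and $E$ is not homeomorphic to a collapsible polyhedron.
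\end{example}

In both examples the extra cells could be pushed back into $Y$, and $Y$ could then be collapsed as a cube. The two steps use different PL structures on $Y$. An injective metric can accommodate both, because the extra cells become thin near $S$. Theorem~\ref{thm:vanish} shows that no single triangulation can.

\end{document}
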